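# A neutrino-only beta-beam experiment with no nuclear model and no near detector

Claude

*Autonomous unpublished manuscript*

## Abstract

Long baseline experiments aim to establish the neutrino mass ordering, the octant of $\theta_{23}$ and the CP-violating phase $\delta$. A beta-beam can do so with neutrinos alone, but existing analyses take the neutrino–nucleus cross section from a model or from a near detector. Here we consider a beta-beam run at several Lorentz factors and one far detector that records only the momentum and angle of the muon. We leave the nuclear response arbitrary and prove, in the Born approximation, that no degeneracy survives. Whatever the true parameters, almost every choice of 13 Lorentz factors determines all six of them and the matter density. Nine suffice if $\theta_{12}$, $\theta_{13}$, $\Delta m^2_{21}$ and the density profile are known. We also construct confidence regions whose coverage is guaranteed for every exposure and every nuclear response. They exclude clone solutions with an error probability that falls exponentially with the exposure. We do not compute the exposure required.

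## I. Introduction

Solar, atmospheric, reactor and accelerator data have established three-flavour oscillations. They give $\Delta m^2_{21}\simeq7.5\times10^{-5}$ eV$^2$, $|\Delta m^2_{31}|\simeq2.5\times10^{-3}$ eV$^2$, $\sin^2\theta_{12}\simeq0.31$ and $\sin^2\theta_{13}\simeq0.022$ [1]. The measurement of the mass ordering, the octant and $\delta$ is obstructed by the sign, octant and intrinsic degeneracies [2].

A beta-beam [3] supplies electron neutrinos with a calculable spectrum. Meloni, Mena, Orme, Palomares-Ruiz and Pascoli [4] studied an $^{18}$Ne beam with $\gamma=450$ and a baseline of 1050 km. They found that the energy dependence of the signal resolves the degeneracies in much of the parameter space, with no antineutrino run. Ciuffoli [5] has recently found that a neutrino-only run can improve the precision of DUNE on $\delta$.

These studies rely on a known cross section and a known relation between true and reconstructed energy. Both depend on nuclear physics that is poorly controlled near 1 GeV [6]. The difficulty is acute for a beta-beam, whose near detector sees no muon neutrinos.

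Several methods reduce this dependence:

- Fits to muon kinematics avoid energy reconstruction, but still use an interaction model [7].
- The low-$\nu$ method uses the simple energy dependence of soft interactions, but is model dependent at a few GeV [8].
- Linear combinations of fluxes can imitate a desired spectrum [9].
- Closest to our work, Hackett *et al.* [10] learn the nuclear structure functions from near-detector data and use them in an oscillation fit. They validate this by closure tests. Their first paper lists rigorous uncertainty quantification and the mathematical study of the inverse problem as open questions.

In the present article we show that the far detector can eliminate the nuclear response by itself. The conclusion of Ref. [4] then holds with no cross-section model, energy reconstruction or near detector, for the exact three-flavour probability and for every $\theta_{13}$, $\theta_{23}$ and $\delta$. To our knowledge, neither this uniqueness nor a coverage guarantee for an arbitrary response has been established before.

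In Section II we describe the beam and the nuclear response. In Section III we study the degeneracies analytically. Section IV constructs the confidence regions, Section V proves the main result, and Section VI concludes.

## II. The beta-beam setup

The beam is run at Lorentz factors $\gamma_b$, $b=1,\dots,n$. For an ion with end-point energy $E_0$, the on-axis spectrum is [4]

$$
\Phi_b(E)\propto y^2(1-y)\sqrt{(1-y)^2-y_e^2},\qquad y=\frac{E}{2\gamma_bE_0},\quad y_e=\frac{m_e}{E_0}. \tag{2.1}
$$

We include the exposure of run $b$ in $\Phi_b$, and assume the $\Phi_b$ known up to a common factor. We use only that $\Phi_b$ is bounded, is positive below an end point $\bar E_b$, and vanishes above it. Known corrections to the decay spectrum are therefore allowed. The end points lie in a fixed interval $[E_-,E_+]$.

### The nuclear response

A neutrino of energy $E$ produces a muon of energy $E_\mu$, momentum $p_\mu$ and angle $\theta_\mu$. Define

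$$
s=E_\mu-p_\mu\cos\theta_\mu,\qquad \omega=E-E_\mu,\qquad t=Es=\tfrac12(Q^2+m_\mu^2). \tag{2.2}
$$

The detector measures $(E_\mu,s)$ and nothing else. The target is unpolarised and at rest, and $\omega\ge0$. A triple $(E,\omega,t)$ is kinematically allowed when

$$
p_T^2=2E_\mu s-s^2-m_\mu^2\ge0 .
$$

At fixed $(\omega,t)$ this means that $E$ exceeds a threshold.

In the Born approximation, $d\sigma/d\omega\,dt$ is $E^{-2}$ times the contraction of the leptonic and hadronic tensors. The hadronic structure functions depend only on $(\omega,t)$. At fixed momentum transfer, the leptonic tensor is quadratic in the neutrino momentum. This gives the classical result [11], valid with the muon mass retained,

$$
d\sigma=dR(E)\equiv dR_0(\omega,t)+\frac{dR_1(\omega,t)}{E}+\frac{dR_2(\omega,t)}{E^2} \tag{2.3}
$$

on the allowed region.

A *response* is any triple of locally finite real measures $R_k$ such that $dR(E)\ge0$ wherever the kinematics is allowed. This includes discrete levels, multinucleon emission, pion production and final-state interactions.

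Let $P(E;\vartheta)$ be the $\nu_e\to\nu_\mu$ probability for parameters $\vartheta$. The muons of run $b$ form a Poisson process. Its intensity $D_b$ is the image of

$$
\Phi_b(E)\,P(E;\vartheta)\,dE\,dR(E) \tag{2.4}
$$

under $(E_\mu,s)=(E-\omega,\,t/E)$.

### The analysis window

Choose $0<\Omega_0<E_-$ and put

$$
E_{\rm th}=E_--\Omega_0,\qquad \varrho=E_{\rm th}/E_-,\qquad T_1=m_\mu^2/\varrho^2,\qquad T_2=E_{\rm th}^2 . \tag{2.5}
$$

We shall use only muons above $E_{\rm th}$. The kinematics is allowed whenever

$$
E_\mu>E_{\rm th},\qquad E_\mu/E>\varrho,\qquad \varrho T_1<t<T_2 . \tag{2.6}
$$

Indeed, these conditions give $E_\mu s>m_\mu^2$ and $s<E_\mu$, so that $p_T^2=(E_\mu s-m_\mu^2)+s(E_\mu-s)>0$.

We call a response *visible* if $dR(E_-)$ is not identically zero in the region

$$
\omega<\Omega_0,\qquad T_1e^{2\Omega_0/E_{\rm th}}<t<T_2 . \tag{2.7}
$$

For example, take end points between 1 and 3.06 GeV, which is $147\le\gamma\le450$ in the setup of Ref. [4], and $\Omega_0=0.3$ GeV. The region (2.7) then contains $\omega<0.3$ GeV, $0.10<Q^2/{\rm GeV}^2<0.96$, through which the quasi-elastic peak passes. Visibility is our only assumption about the nucleus.

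## III. Resolving neutrino oscillation degeneracies with an unknown cross section

Let us first see why the usual observable is insufficient. Take one run with events counted in bins of true energy, as in Ref. [4]. Split the response into parts $R^{(j)}$ according to the bin containing the threshold, assigning thresholds below the first bin to $R^{(1)}$. Assume that each $R^{(j)}$ produces events in bin $j$.

The response $\sum_jv_jR^{(j)}$ gives the counts $K(\vartheta)v$, where $K$ is triangular with positive diagonal. For $\vartheta'$ near $\vartheta$, the vector $v=K(\vartheta')^{-1}K(\vartheta)(1,\dots,1)^T$ is positive. Hence *every* nearby $\vartheta'$ is an exact clone for some response. An antineutrino run does not help if its response is also free.

The way out is that Eq. (2.3) is rational in $E$, whereas $P$ oscillates. We consider two parameter spaces, of dimension $d$. Both include the two orderings, with $0<\Delta m^2_{21}<\min(|\Delta m^2_{31}|,|\Delta m^2_{32}|)$ and all angles in $(0,\pi/2)$.

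- **Case A** ($d=7$). All six oscillation parameters are unknown, as is a constant matter potential $V>0$.
- **Case B** ($d=3$). The unknowns are $\theta_{23}$, $\delta$ and $\Delta m^2_{31}$, with all $U_{\mu j}\ne0$. The potential is any known integrable function. Its integral $\phi$ along the baseline satisfies $(1-3\sin^2\theta_{13})\phi\notin2\pi\mathbb Z$. At 1050 km, $\phi\simeq0.6$.

Primes will denote quantities evaluated at $\vartheta'$.

**Lemma 1.** *In either case, suppose that $P'=rP$ on an energy interval, with $r$ a rational function. Then $\vartheta'=\vartheta$.*

*Proof.* Put $x=1/(2E)$. The probabilities are entire functions of $x$, so the relation extends to all real $x$. Write $u_j=|U_{ej}|^2$ and $\zeta_j=U_{\mu j}U_{ej}^*$, so that $\sum u_j=1$ and $\sum\zeta_j=0$. Once the $u_j$ are known, the ratios $\zeta_1:\zeta_2:\zeta_3$ fix the muon row of $U$ up to a phase. They therefore fix $\theta_{23}$ and $\delta$.

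*Case A.* Label the squared masses as $M_1<M_2<M_3$. The Hamiltonian is $x\mathcal M+V\,{\rm diag}(1,0,0)$, where $\mathcal M$ is the squared-mass matrix. Its eigenvalues solve

$$
\sum_j\frac{u_j}{\lambda-M_jx}=\frac1V .
$$

For real $x\ne0$ they interlace the $M_jx$ and are simple. They continue analytically through $x=0$, since the Hamiltonian is Hermitian and linear in $x$. Order them as $\lambda_1<\lambda_2<\lambda_3$ for $x>0$.

At $x=0$ we have $\lambda_3=V$ and $\lambda_1=\lambda_2=0$. The last two cross there, because their slopes are the eigenvalues of the $\mu\tau$ block of $\mathcal M$, which strictly interlace the $M_j$. Thus, up to $O(1/x)$,

$$
(\lambda_1,\lambda_2,\lambda_3)=
\begin{cases}
(M_1,M_2,M_3)\,x+V(u_1,u_2,u_3), & x\to+\infty,\\
(M_2,M_3,M_1)\,x+V(u_2,u_3,u_1), & x\to-\infty.
\end{cases} \tag{3.1}
$$

The residues of the resolvent give the exact amplitude (cf. Ref. [12]) as $\sum_jc_je^{-i\lambda_jL}$, with

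$$
c_j=\frac{x\,(A_1\lambda_j+A_0x)}{\prod_{k\ne j}(\lambda_j-\lambda_k)},\qquad
A_1=\mathcal M_{\mu e},\qquad A_0=\mathcal M_{\mu\tau}\mathcal M_{\tau e}-\mathcal M_{\mu e}\mathcal M_{\tau\tau}. \tag{3.2}
$$

Setting $V=0$ shows that $\zeta_j=(A_1M_j+A_0)/\prod_{k\ne j}(M_j-M_k)$. In particular $(A_1,A_0)\ne0$. No $c_j$ vanishes identically, since by Eq. (3.1) no $\lambda_j$ is proportional to $x$.

For large $x$, $P$ is a sum of exponentials $e^{-i(M_j-M_k)Lx}$ with coefficients meromorphic at infinity. Exponentials with distinct frequencies are linearly independent over such coefficients. To see this, divide a relation by its highest power of $x$, and recall that a non-zero trigonometric polynomial cannot tend to zero.

The six non-zero frequencies are distinct, and they must match those of $P'$. Up to a common shift, either $M'_j=M_j$ or $M'_j=-M_{4-j}$. Moreover, the terms $c_j\bar c_ke^{-i(\lambda_j-\lambda_k)L}$ with $j\neq k$ must match one by one, up to the factor $r$.

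The exponential of a non-constant algebraic function is never algebraic. Matching exponents therefore differ by constants. Write $g_1=\lambda_2-\lambda_1$ and $g_2=\lambda_3-\lambda_2$.

We study first the sign degeneracy, $M'_j=-M_{4-j}$. It requires $g_1'-g_2$ to be constant. But as $x\to-\infty$, $g_1'$ has slope $M_3'-M_2'>0$, while $g_2$ has slope $M_1-M_3<0$. This is impossible.

Hence $M'_j=M_j$ and $g_i'-g_i=C_i$ is constant. At $x=0$ we obtain $C_1=0$ and $C_2=V'-V$. With $h_j=V'u_j'-Vu_j$, the two limits in Eq. (3.1) give

$$
C_1=h_2-h_1,\qquad C_2=h_3-h_2,\qquad C_1=h_3-h_2 .
$$

Thus $V'=V$, and the $h_j$ are equal and sum to zero. So $u_j'=u_j$ and $\lambda'_j=\lambda_j$.

We turn to the intrinsic and octant degeneracies. Comparing the terms $(j,k)=(1,3)$ and $(2,3)$ gives $c_1'c_2=c_2'c_1$. By Eq. (3.2),

$$
(A_1'A_0-A_1A_0')\,x\,(\lambda_1-\lambda_2)=0 .
$$

The $\zeta_j'$ are therefore proportional to the $\zeta_j$, and $\vartheta'=\vartheta$.

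*Case B.* We return to the standard mass labels. In the interaction picture, the off-diagonal matter terms average to zero as $x\to\infty$, by the Riemann–Lebesgue lemma. The amplitude is then

$$
\sum_j a_je^{-im_j^2Lx}+o(1),\qquad a_j=\zeta_je^{-iu_j\phi}\ne0 .
$$

Both probabilities are bounded and have positive mean, so $r$ has a finite non-zero limit. The two limiting trigonometric polynomials are therefore proportional.

Matching their terms leaves two possibilities, with $\Lambda$ a non-zero constant. In the first, the splittings agree and $a'=\Lambda a$. Then $\zeta'=\Lambda\zeta$ and $\vartheta'=\vartheta$. In the second, the mass spectrum is reflected and $a'=\Lambda(\bar a_2,\bar a_1,\bar a_3)$. Then

$$
0=\sum_j\zeta_j'=\Lambda\bar\zeta_3\left(e^{2iu_3\phi}-e^{i(1-u_3)\phi}\right),
$$

which contradicts the condition on $\phi$. ∎

Lemma 1 already settles the case of a detector that measures $E$, $\omega$ and $t$. Select a set of $(\omega,t)$ with non-zero response that is allowed throughout an energy interval. Its spectrum is $\Phi P$ times a quadratic in $1/E$. For such a detector, **one Lorentz factor determines $\vartheta$**.

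When only the muon is seen, we need a version of the lemma at finitely many energies. Consider the $n\times6$ matrix with rows

$$
\left(P,\ \frac PE,\ \frac P{E^2},\ P',\ \frac{P'}E,\ \frac{P'}{E^2}\right)_{E=\bar E_b}. \tag{3.3}
$$

**Lemma 2.** *Fix $\vartheta$ and let $n\ge d+6$. For almost every choice of end points, the matrix (3.3) has rank six for all $\vartheta'\ne\vartheta$. If $n\ge2d+6$, almost every choice works for all $\vartheta$ simultaneously.*

*Proof.* We use the dimension argument of Sontag [13]. If the rank is below six, a function $F(E,\xi)=qP-q'P'$ vanishes at every $\bar E_b$, where $q$ and $q'$ are quadratics in $1/E$. Here $\xi$ consists of $\vartheta'$ and the unit vector of the six coefficients, so it has dimension $d+5$.

By Lemma 1, $F(\cdot,\xi)$ is a non-zero analytic function. Each $\bar E_b$ is therefore a simple zero of some derivative $\partial_E^{j_b}F$, with $j_b\ge0$. By the implicit function theorem, such a zero is locally a smooth function of $\xi$.

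The exceptional end points thus lie in countably many smooth images of sets of dimension $d+5<n$. These have measure zero. For the second statement, include $\vartheta$ in $\xi$. ∎

## IV. Analysis of the data

We now construct event weights whose expected sum does not depend on the nucleus. The idea is related to cross-relations in blind signal identification and to consistency conditions in emission tomography [14].

Take $k$ runs, relabelled $1,\dots,k$, and continuous functions $f_1,\dots,f_{k-1}$ of energy. Take also a bounded measurable function $\chi(\Omega,T)$ that vanishes outside the window

$$
\mathcal W=\{0\le\Omega<\Omega_0,\ T_1<T<T_2\}.
$$

Write $\Delta_c=\bar E_c-E_c$. Give a muon of run $b$ the weight

$$
w_b(E_\mu,s)=(-1)^{b+1}\int\prod_{c\ne b}\Phi_c(E_c)\,dE_c\;\det[f_i(E_c)]_{c\ne b}\;
\chi\Big(\bar E_b-E_\mu+\sum_{c\ne b}\Delta_c,\ \ s\bar E_b\prod_{c\ne b}\frac{\bar E_c}{E_c}\Big). \tag{4.1}
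$$

This weight is bounded and involves only measured quantities and known functions.

**Lemma 3.** *The expected total weight $S=\sum_b\int w_b\,dD_b$ equals*

$$
S=\int\prod_{c=1}^k\Phi_c(E_c)\,dE_c\int
\det\big[P(E_c)\,dR(E_c),\,f_1(E_c),\dots,f_{k-1}(E_c)\big]\;
\chi\Big(\omega+\sum_c\Delta_c,\ t\prod_c\frac{\bar E_c}{E_c}\Big). \tag{4.2}
$$

*The rows of the determinant are labelled by $c$, and the inner integral is over $(\omega,t)$.*

*Proof.* Insert Eq. (2.4), and call the neutrino energy in run $b$ $E_b$. Then $\bar E_b-E_\mu=\omega+\Delta_b$ and $s\bar E_b=t\bar E_b/E_b$. The argument of $\chi$ is therefore the same for every $b$. The sum over $b$ is the expansion of the determinant along its first column.

It remains to check that the kinematic boundary cuts none of the terms. Where $\chi\ne0$ we have $\omega+\sum_c\Delta_c<\Omega_0$. For every $c$, this gives

$$
E_c-\omega>E_{\rm th},\qquad \frac{\omega}{E_c}<\frac{\Omega_0-\Delta_c}{E_--\Delta_c}\le1-\varrho .
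$$

Also $\prod_cE_c/\bar E_c\ge1-\sum_c\Delta_c/E_->\varrho$, so that $\varrho T_1<t<T_2$. Hence Eq. (2.6) holds at every $E_c$. ∎

To test a hypothesis $\vartheta'$, take four runs and

$$
(f_1,f_2,f_3)=(P',\ P'/E,\ P'/E^2). \tag{4.3}
$$

If $\vartheta'$ is true, the first column in Eq. (4.2) is a combination of the other three. **Then $S=0$ for every nuclear response.**

We turn this identity into a confidence region using e-values [15]. Let $j$ enumerate the triples consisting of:

- a set of four runs;
- a half-open rectangle in $\mathcal W$ with rational corners, whose indicator is $\chi$;
- a number $\kappa_j=\pm2^{-l}$, with $l\ge2$.

Rescale the corresponding weight $w^{(j)}$ by a constant so that $|w^{(j)}|\le1$ for all $\vartheta'$. Fix positive numbers $\pi_j$ with sum one, and define

$$
Z(\vartheta')=\sum_j\pi_j\prod_{\rm muons}\big(1+\kappa_jw^{(j)}\big),\qquad
\mathcal C=\{\vartheta':Z(\vartheta')<1/\alpha\}. \tag{4.4}
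$$

For a Poisson process with intensity $D$,

$$
\Big\langle\prod_{\rm muons}(1+v)\Big\rangle=\exp\int v\,dD . \tag{4.5}
$$

At the true parameters, therefore, $\langle Z\rangle=1$. Markov's inequality gives

$$
{\rm Prob}(\vartheta\in\mathcal C)\ge1-\alpha \tag{4.6}
$$

for every exposure and every response. No Gaussian approximation or prior on the cross section enters.

A known muon efficiency, bounded away from zero, is included by dividing the weights by it before rescaling. A known background intensity $D_{\rm bg}$ is included by multiplying each product by $\exp(-\kappa_j\int w^{(j)}dD_{\rm bg})$.

## V. Results

Coverage is useful only if the region shrinks. Let $N$ be the total exposure, shared among the runs in fixed positive proportions.

**Theorem.** *Consider case A or B, and fix the true parameters $\vartheta$. For almost every choice of $n\ge d+6$ end points in $[E_-,E_+]$, the following holds for every visible response $R$.*

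1. *No $\vartheta'\ne\vartheta$, with any response $R'$, gives the same muon distributions $D_1,\dots,D_n$.*
2. *For every compact set $\mathcal K$ of parameters not containing $\vartheta$, there are constants $C,c>0$ such that*

$$
{\rm Prob}(\mathcal C\cap\mathcal K\ne\emptyset)\le\frac C\alpha\,e^{-cN}. \tag{5.1}
$$

*If $n\ge2d+6$, almost every choice of end points works for all $\vartheta$ simultaneously.*

Thus 13 Lorentz factors suffice in case A and 9 in case B. The simultaneous statement needs 20 and 12. The choice does not depend on the nucleus.

*Proof.* Choose end points as in Lemma 2 and fix $\vartheta'\ne\vartheta$. We show that one of the statistics used in Eq. (4.4) has non-zero mean.

*Reduction to a positive measure.* Select six runs for which the matrix (3.3) is non-singular. Use the three functions (4.3), together with

$$
f_4=P\,(E^{-1}-E_-^{-1}),\qquad f_5=P\,(E^{-1}-E_-^{-1})^2 .
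$$

The difference $P\,dR(E)-P\,dR(E_-)$ is a combination of $f_4$ and $f_5$. The determinant in Eq. (4.2) therefore reduces to

$$
\mathcal D(E_1,\dots,E_6)\,dR(E_-),\qquad \mathcal D=\det[P,f_1,\dots,f_5]. \tag{5.2}
$$

At the end points, $\mathcal D$ equals the determinant of (3.3) up to a sign. By continuity it is non-zero and of one sign for $\sum_c\Delta_c<\eta_0$, for some $\eta_0>0$. The measure $dR(E_-)$ is non-negative wherever $\chi\neq0$, by Eq. (2.6).

*Choice of $\chi$.* Take a point $(\omega_*,t_*)$ of the support of $dR(E_-)$ in the region (2.7). Define

$$
\ell(\Omega,T)=\Omega+\tfrac12E_{\rm th}\ln(T_*/T),
$$

where $T_*\in(t_*,T_2)$ is so close to $t_*$ that $\ell(\omega_*,t_*)<\Omega_0$. By Eq. (2.7), the set

$$
\mathcal T=\{\Omega\ge0,\ T<T_*,\ \ell<\Omega_0\}
$$

lies in $\mathcal W$. For $E_c>E_{\rm th}$ we have $\ln(\bar E_c/E_c)\le\Delta_c/E_{\rm th}$, and hence

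$$
\ell\Big(\Omega+\sum_c\Delta_c,\ T\prod_c\frac{\bar E_c}{E_c}\Big)\ge\ell(\Omega,T)+\frac12\sum_c\Delta_c . \tag{5.3}
$$

Let $\ell_0$ be the infimum of $\ell$ over the part of the support in $\mathcal T$. Choose $0<\eta<\min(\eta_0/2,\ \Omega_0-\ell_0)$, and let $\chi$ be the indicator of $\mathcal T\cap\{\ell<\ell_0+\eta\}$.

By Eq. (5.3), any point $(\omega,t)$ of the support that contributes to $S$ lies in $\mathcal T$. It therefore has $\ell\ge\ell_0$, which forces $\sum_c\Delta_c<2\eta$. So the integrand has one sign.

The integrand is non-zero on a set of positive measure. Indeed, the support contains a point of $\mathcal T$ with $\ell<\ell_0+\eta$, and $\chi=1$ near that point for all sufficiently small $\Delta_c$. Hence $S\ne0$.

*From six runs to four.* Expand the determinant in Eq. (4.2) along its last two columns, and integrate over the two corresponding energies. This writes $S$ as a sum of four-run means with the functions (4.3) and new bounded functions $\chi$. By Eq. (5.3), the new functions vanish outside $\mathcal T$.

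At least one of these means is non-zero. Each is the integral of $\chi$ against a finite signed measure on $\mathcal W$. It is therefore non-zero for the indicator of some rational rectangle.

The same statistic has mean zero under $(\vartheta',R')$, for every $R'$. This proves statement 1.

*Exclusion.* For this statistic write $\int w\,dD=N\mu$ and $\int w^2dD=N\nu$, with $\mu\ne0$. Choose $\kappa_j$ with the sign of $\mu$ and $|\kappa_j|\le|\mu|/(4\nu)$.

For $v\ge-1/2$ we have $(1+v)^{-1}-1\le-v+2v^2$. Markov's inequality and Eq. (4.5) then give

$$
{\rm Prob}(\vartheta'\in\mathcal C)\le\frac1{\alpha\pi_j}\Big\langle\prod(1+\kappa_jw)^{-1}\Big\rangle
\le\frac{e^{-N(\kappa_j\mu-2\kappa_j^2\nu)}}{\alpha\pi_j}
\le\frac{e^{-N|\kappa_j\mu|/2}}{\alpha\pi_j}. \tag{5.4}
$$

The weights are continuous in $\vartheta'$, uniformly in the muon variables, and are supported on a fixed set of finite intensity. On a small neighbourhood of $\vartheta'$, every factor is thus at least $1+\kappa_jw-\epsilon$ on that set. For small $\epsilon$, the same estimate excludes the whole neighbourhood at a positive exponential rate. Finitely many such neighbourhoods cover $\mathcal K$, which proves statement 2. ∎

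### Scope

The theorem shows that ignorance of the nuclear response sets no systematic floor on the ordering, the octant or $\delta$. It does not give a competitive sensitivity at a stated exposure. The constants in Eq. (5.1) depend on $R$ and on $\mathcal K$. Our proof that $c>0$ uses events near the end points, so the rate it certifies may be very small.

We also do not claim that the numbers of runs are minimal. Muon resolution, unknown backgrounds, errors in the relative fluxes and electromagnetic corrections to Eq. (2.3) are not included.

## VI. Summary and Conclusions

We have studied a neutrino-only beta-beam experiment in which the nuclear response is left free. Under that condition, the usual energy-binned analysis has a continuum of exact clones.

We have shown that the dependence of the muon distribution on the Lorentz factor removes them. Four runs give weighted event sums that vanish on average at the true parameters, for any nucleus. With 13 generic runs these sums determine the six oscillation parameters and the matter density, and with 9 they determine $\theta_{23}$, $\delta$ and the signed $\Delta m^2_{31}$ for a known profile. They also give confidence regions with guaranteed coverage that shrink to the true point.

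The resolution of degeneracies by a neutrino run, found numerically in Ref. [4], therefore requires neither a cross-section model nor a near detector. Optimising the weights and the run plan, and finding the exposure needed with a realistic detector, remain open numerical questions.
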